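\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\CRT}{\mathcal{T}_{\me}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\convdis}{\overset{d}{\longrightarrow}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{A short proof of the graph limits of random unlabelled $k$-trees}
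\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin and Stufler obtained a Gromov--Hausdorff--Prokhorov limit, a diameter tail bound and a Benjamini--Schramm limit for uniform unlabelled $k$-trees. We derive all three from classical facts about uniform labelled trees. The proof weights each $k$-tree by the proportion of its automorphisms that fix some $k$-clique pointwise. It needs neither cycle pointing nor singularity analysis, and no earlier result on $k$-trees.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix an integer $k\ge1$. Start with a complete graph on $k$ vertices and repeat the following step: choose a $k$-clique and join a new vertex to all of its vertices. The graphs obtained in this way are the \emph{$k$-trees}. For $k=1$ they are the ordinary trees. The $k$-cliques of a $k$-tree are its \emph{fronts}, and the $(k+1)$-cliques are its \emph{hedra}. After $n$ steps there are $n$ hedra and $n+k$ vertices. An \emph{unlabelled} $k$-tree is an isomorphism class of $k$-trees. We write $u_n$ for the number of those with $n$ hedra, and $\sU_n$ for a uniformly chosen one.

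Labelled $k$-trees were counted by Beineke and Pippert~\cite{BP} and by Moon~\cite{Moon}. In the unlabelled case, Otter~\cite{Ot} treated $k=1$. Generating series for general $k$ were found by Gainer-Dewar~\cite{Gai} and by Gainer-Dewar and Gessel~\cite{GG}, and Drmota and Jin~\cite{DJ} extracted the asymptotics of $u_n$ from them. Jin and Stufler~\cite{JS} then determined the global and local shape of $\sU_n$. They combine the colourings of~\cite{GG}, the singularity analysis of~\cite{DJ} and cycle pointing~\cite{BFKV} to reduce the problem to rooted $k$-trees. For these they invoke Stufler's limit theorems for unlabelled enriched trees~\cite{Senr}.

This paper proves the three theorems of~\cite{JS} without any of these ingredients. Call an automorphism \emph{tame} if it fixes some front pointwise, and let $w(G)$ be the proportion of tame automorphisms of a $k$-tree $G$. We first study the random unlabelled $k$-tree $\sG_n$ with $n$ hedra that is drawn with probability proportional to $w$. It is exactly a uniform labelled $k$-tree with small graphs glued to its fronts, so its shape can be read off from a random labelled tree. Two observations then lead back to $\sU_n$. First, $w\ge1/(k+1)!$, so events that are unlikely for $\sG_n$ are unlikely for $\sU_n$. Second, a $k$-tree with $w<1$ has either a small diameter or two large identical branches, and both are unlikely.

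Let $\me$ be the standard Brownian excursion on $[0,1]$, and put $d_\me(s,t)=\me(s)+\me(t)-2\min_{[s,t]}\me$ for $s\le t$. The Brownian tree $(\CRT,d_\me,\mu_\me)$ is the metric quotient of $([0,1],d_\me)$, equipped with the image of Lebesgue measure.

\begin{theorem}\label{te:A}
Equip $\sU_n$ with its graph distance and the uniform probability measure $\mu_n$ on its vertices. For a constant $c_k>0$ we have, in the Gromov--Hausdorff--Prokhorov topology,
\[
(\sU_n,\,c_kn^{-1/2}d_{\sU_n},\,\mu_n)\convdis(\CRT,d_\me,\mu_\me).
\]
\end{theorem}

The constant is explicit. Let $\rho$ be the radius of convergence of the power series determined by $B(z)=z\exp(k\sum_{i\ge1}B(z^i)/i)$. Then
\begin{equation}\label{eq:const}
c_k=\frac{\kappa\sqrt\gamma}{2},\qquad\text{where}\qquad
\kappa=k\sum_{i=1}^k\frac1i,\qquad \gamma=1+k\sum_{i\ge2}\rho^iB'(\rho^i).
\end{equation}
The value displayed in~\cite[Eq.~(1.1)]{JS} is $\kappa\sqrt\gamma$, which is the constant for the tree coded by $2\me$. The next bound shows that all moments of the rescaled diameter converge as well.

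\begin{theorem}\label{te:B}
For suitable $C,c>0$, the inequality $\PP(\diam(\sU_n)\ge x)\le C\exp(-cx^2/n)$ holds for every $n\ge1$ and $x\ge0$.
\end{theorem}

The last theorem concerns the subgraph $U_r(G,x)$ induced by the vertices within distance $r$ of a vertex $x$, viewed as an unlabelled graph rooted at $x$.

\begin{theorem}\label{te:C}
There is a random infinite, locally finite $k$-tree $\hat\sU$ with a root vertex $\hat x$ such that, for a uniform vertex $x_n$ of $\sU_n$ and any sequence $r_n=o(\sqrt n)$,
\[
\dTV\bigl(U_{r_n}(\sU_n,x_n),\,U_{r_n}(\hat\sU,\hat x)\bigr)\to0.
\]
In particular, $\hat\sU$ is the Benjamini--Schramm limit of $\sU_n$.
\end{theorem}

The asymptotic formula for $u_n$ comes out of the same argument; see Section~\ref{sec:conclusion}.

Several ideas below are borrowed. The fixed points of a random automorphism were used to study rooted unlabelled trees by Panagiotou and Stufler~\cite{PS} and by Gittenberger, Jin and Wallner~\cite{GJW}. The closest earlier work is Stufler's paper~\cite{Sfree}, which applies this idea directly to unrooted trees and to subcritical graph classes, and thereby avoids cycle pointing. For $k=1$, our Section~\ref{sec:sym} is essentially contained in it. In that case an automorphism that is not tame swaps two halves of the tree, and is easily discarded. For $k\ge2$ it may move just two vertices, as in a graph of triangles sharing an edge. The new step is the treatment of these automorphisms in Section~\ref{sec:remove}.

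The coding in Section~\ref{sec:code} is a form of the one by Darrasse and Soria~\cite{DS}. Computing distances by coupon collecting is known for stack triangulations and Apollonian networks~\cite{AM,KKV}. The Gromov--Hausdorff limit of labelled $k$-trees, with the constant $\kappa$, is due to Drmota, Jin and Stufler~\cite{DJS}; we prove the version that we need. The local limit follows the pattern of Aldous' extended fringe~\cite{Afringe}. Apart from textbook material, we quote only the two facts (F1) and (F2) on labelled trees in Section~\ref{sec:lab}, and a standard bound on the Gromov--Hausdorff--Prokhorov distance.

\section*{Notation}

We write $[n]=\{1,\dots,n\}$. The letters $C,c$ denote positive constants that may change from line to line. ``With high probability'' means with probability tending to one, and $o_p$ and $O_p$ are the usual order symbols in probability. Random functions converge in distribution with respect to the supremum norm. In a rooted tree, each vertex counts among its own ancestors and descendants, and $\hgt$ denotes the height of a vertex or of the tree.

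\section{Coding trees and distances}\label{sec:code}

\subsection{Fronts, branches and letters}

Let $G$ be a $k$-tree with $n$ hedra. Its \emph{incidence tree} $I(G)$ has the fronts and hedra as nodes, and joins each hedron to the fronts it contains. A step of the construction attaches one hedron to an old front, and $k$ new fronts to that hedron. By induction, $I(G)$ is a tree, there are $kn+1$ fronts, and the nodes containing any given vertex form a subtree. Consequently $G$ can be built starting from any of its fronts, by adding the hedra in any order in which each is attached to a front already present. Such a step never changes the distance between two old vertices.

All leaves of $I(G)$ are fronts, so its longest paths have even length and it has a single central node. We call this clique the \emph{centre} of $G$. Every automorphism maps the centre to itself.

A \emph{rooted} $k$-tree has a distinguished ordered front $o=(o_1,\dots,o_k)$, which isomorphisms must respect entry by entry. Only the other vertices carry labels. Their number is the \emph{size}, and equals the number of hedra. A \emph{branch} is a rooted $k$-tree whose root lies in exactly one hedron. The non-root vertex of that hedron is its \emph{top vertex}. For a front $f$ of $G$, the components of $G-f$ correspond to the components of $I(G)-f$. Each of them forms a branch together with $f$, and deleting it leaves a $k$-tree.

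When a rooted $k$-tree is built from its root, each non-root vertex $v$ is attached to an ordered front $F(v)$ and creates $k$ new ordered fronts. The \emph{$i$-th front of $v$} is $F(v)$ with its $i$-th entry replaced by $v$. The \emph{coding tree} consists of the non-root vertices and an extra root $0$. If $F(v)=o$, then $v$ is a child of $0$. If $F(v)$ is the $i$-th front of $u$, then $v$ is a child of $u$, and the edge $uv$ carries the \emph{letter} $i$. We put $F(0)=o$. The descendants of a vertex $v\ne0$ form a component of $G-F(v)$.

This gives a bijection, compatible with relabelling, between rooted $k$-trees on $[m]$ and trees on $\{0,\dots,m\}$ with a letter from $[k]$ on each edge not incident to $0$. The Pr\"ufer code of such a tree $T$ has length $m-1$ and $m-\deg_T(0)$ non-zero entries. Hence the number of rooted $k$-trees on $[m]$ is
\begin{equation}\label{eq:cayley}
\sum_Tk^{m-\deg_T(0)}=(km+1)^{m-1}.
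\end{equation}

\subsection{Distances}

For a word $\alpha$ over $[k]$, let $N(\alpha)$ be the largest number of disjoint blocks of consecutive letters that each contain all $k$ letters. It is attained by cutting off shortest such blocks greedily from either end, and it does not decrease when $\alpha$ is extended. If $u$ is an ancestor of $v$ in a coding tree, let $N(u,v)$ be the value of $N$ on the word along the path between them.

\begin{lemma}\label{le:dist}
Let $d$ be the graph distance in a rooted $k$-tree, and let $v,v'$ be non-root vertices.
\begin{enumerate}
\item[(a)] If $u$ is an ancestor of $v$, then $d(v,F(u))=1+N(u,v)$.
\item[(b)] If $u$ is the last common ancestor of $v$ and $v'$, then $0\le d(v,v')-N(u,v)-N(u,v')\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $u\ne0$, since replacing $0$ by its child on the path to $v$ changes neither side. Let $u=y_0,\dots,y_j=v$ be that path, and let $\alpha_i$ be the letter on $y_{i-1}y_i$. We use induction on $j$. Looking at the moment when $v$ is added, we see that
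\[
d(v,F(u))=1+\min_{y\in F(v)}d(y,F(u)).
\]
The front $F(v)$ arises from $F(u)$ by writing $y_{i-1}$ into position $\alpha_i$, for $i=1,\dots,j$ in turn. If some letter does not occur, then $F(v)$ meets $F(u)$ and both sides of (a) equal $1$. Otherwise $F(v)\subset\{y_0,\dots,y_{j-1}\}$, and its member of least index is the $y_i$ for which $\alpha_{i+1}\cdots\alpha_j$ is the shortest suffix containing all letters. By induction and monotonicity of $N$, the minimum is $1+N(u,y_i)=N(u,v)$.

(b) The upper bound follows from (a), because $F(u)$ is a clique. For the lower bound we may assume $v\ne u$. Let $u'$ be the child of $u$ on the path to $v$. Every path of the $k$-tree from $v$ to $v'$ visits some $y\in F(u')$, and $d(y,F(u))\le1$. By (a), $d(v,y)\ge N(u,v)$ and $d(v',y)\ge N(u,v')$.
\end{proof}

If the letters of $\alpha$ are independent and uniform, the lengths of the greedy blocks are independent coupon collector times. These have mean $\kappa$ and exponential tails. So for each $\varepsilon>0$, Chernoff's bound gives constants $C,c$ such that, for words of length $h$,
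\begin{equation}\label{eq:coupon}
\PP(|\kappa N(\alpha)-h|>\varepsilon h)\le Ce^{-ch}.
\end{equation}

\subsection{Random labelled $k$-trees}\label{sec:lab}

Given a tree on $\{0,\dots,m\}$ rooted at $0$, sort siblings by their labels and list the non-zero vertices $v_1,\dots,v_m$ in depth-first order. Let $\sA_m$ be a uniform such tree. As a plane tree it is a Poisson$(1)$ Galton--Watson tree conditioned on having $m+1$ vertices, and so is a uniform rooted tree on any set of $m+1$ labels. We use the following two theorems.
\begin{enumerate}
\item[(F1)] In $\sA_m$ we have $(m^{-1/2}\hgt(v_{\lceil mt\rceil}))_{0<t\le1}\convdis2\me$. This is Aldous' theorem~\cite{A3}, in the form for the height process given in~\cite{MM} and~\cite[Sec.~1]{LG}.
\item[(F2)] $\PP(\hgt(\sA_m)\ge x)\le C\exp(-cx^2/m)$ for all $m\ge1$ and $x\ge0$; see~\cite[Thm.~1.2]{ADJ}.
\end{enumerate}
Let $\sK_m$ be a uniform rooted $k$-tree on $[m]$, and let $\sT_m$ be its coding tree without the letters. Given $\sT_m$, the letters are independent and uniform.

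\begin{lemma}\label{le:lab}
The bound \textup{(F2)} holds for $\sT_m$, and
\[
\Bigl(\frac{\kappa}{2\sqrt m}\,d_{\sK_m}(v_{\lceil ms\rceil},v_{\lceil mt\rceil})\Bigr)_{0<s,t\le1}\convdis d_\me.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:cayley}, every tree $T$ on $\{0,\dots,m\}$ satisfies
\begin{equation}\label{eq:dom}
\PP(\sT_m=T)=\frac{k^{m-\deg_T(0)}}{(km+1)^{m-1}}\le\frac1{m^{m-1}}\le e\,\PP(\sA_m=T).
\end{equation}
This proves the first claim.

The excursion $\me$ is continuous, positive on $(0,1)$ and zero at the endpoints. So (F1) implies that the largest component of $\sA_m-0$ has $m-o_p(m)$ vertices, and that the maximal height outside it is $o_p(\sqrt m)$. By~\eqref{eq:dom}, the same is true for $\sT_m$. Given their vertex sets, the components of $\sT_m-0$ are uniform rooted trees, because $\PP(\sT_m=T)$ depends only on their number. Applying (F1) to the largest component shows that (F1) holds for $\sT_m$. For $i\le j$, the distance $d_{\sT_m}(v_i,v_j)$ differs by at most $2$ from $\hgt(v_i)+\hgt(v_j)-2\min_{i\le l\le j}\hgt(v_l)$. Hence the claimed convergence holds with $d_{\sT_m}$ in place of $\kappa d_{\sK_m}$.

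Fix $\varepsilon>0$ and condition on $\sT_m$. Apply~\eqref{eq:coupon} and a union bound to the at most $(m+1)^2$ ancestral paths with at least $m^{1/4}$ letters. On shorter paths, $N\le m^{1/4}$. By Lemma~\ref{le:dist}(b), with high probability
\[
|\kappa d_{\sK_m}(v,v')-d_{\sT_m}(v,v')|\le\varepsilon\, d_{\sT_m}(v,v')+Cm^{1/4}\qquad\text{for all }v,v'\in[m].
\]
Since $\hgt(\sT_m)=O_p(\sqrt m)$ and $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\section{A decomposition of symmetries}\label{sec:sym}

\subsection{Generating functions}

A \emph{symmetry} is a labelled $k$-tree, rooted or not, together with one of its automorphisms. By the orbit--stabiliser theorem, an unlabelled object with $j$ vertices to be labelled underlies exactly $j!$ symmetries on $[j]$. So the ordinary generating series $R(z)=\sum_nR_nz^n$ of unlabelled rooted $k$-trees and $B(z)=\sum_nB_nz^n$ of unlabelled branches are also the exponential generating series of their symmetries.

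An unlabelled rooted $k$-tree is a multiset of branches. A branch is a top vertex with a rooted $k$-tree on each of its $k$ fronts. Hence
\[
R(z)=\exp\Bigl(\sum_{i\ge1}B(z^i)/i\Bigr),\qquad B(z)=zR(z)^k,
\]
and $B$ is the series in~\eqref{eq:const}.

A \emph{decoration} is a rooted symmetry, possibly of size zero, that moves every non-root vertex. Let $D(z)$ be the exponential generating series of decorations. A rooted symmetry splits uniquely into the set of its invariant branches at the root and a decoration. Thus $R=e^BD$, that is,
\begin{equation}\label{eq:BD}
D(z)=\exp\Bigl(\sum_{i\ge2}B(z^i)/i\Bigr),\qquad B(z)=zD(z)^ke^{kB(z)}.
\end{equation}

\begin{lemma}\label{le:crit}
We have $0<\rho<1$, and $D$ has radius of convergence greater than $\rho$. Moreover, $k\rho D(\rho)^k=1/e$ and $B(\rho)=1/k$.
\end{lemma}

\begin{proof}
Counting plane trees with letters gives $B_n\le(4k)^n$, so $\rho>0$. The solution $\tau(y)=\sum_{m\ge1}m^{m-1}y^m/m!$ of $\tau=ye^\tau$ converges for $y\ge0$ if and only if $y\le1/e$, and $\tau(1/e)=1$. By~\eqref{eq:BD} we have $kB(z)=\tau(kzD(z)^k)$. All coefficients are non-negative, so this holds in $[0,\infty]$ for every $z\ge0$. Therefore $kz\le kzD(z)^k\le1/e$ for $0<z<\rho$, and $\rho<1$. It follows that $D$ converges for $|z|<\sqrt\rho$, and $\sqrt\rho>\rho$. By continuity $k\rho D(\rho)^k\le1/e$. If this inequality were strict, $B$ would converge beyond $\rho$.
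\end{proof}

Suppose that a labelled class has exponential generating series $A$ with $A(\rho)<\infty$. Its \emph{Boltzmann object} equals each object on $[j]$ with probability $\rho^j/(j!A(\rho))$, and we consider it up to relabelling. In a product of classes, the parts of a Boltzmann object are independent Boltzmann objects. By Lemma~\ref{le:crit}, the size $\xi$ of a Boltzmann decoration has exponential tails, and
\begin{equation}\label{eq:gamma}
1+k\,\EE[\xi]=1+k\rho D'(\rho)/D(\rho)=\gamma.
\end{equation}

\subsection{The weighted model}

Put $w_n=\sum_Gw(G)$, summing over unlabelled $k$-trees with $n$ hedra, so that $\PP(\sG_n=G)=w(G)/w_n$. Equivalently, $\sG_n$ underlies a uniform choice among the $(n+k)!\,w_n$ tame symmetries on $[n+k]$.

Let $\sH_m$ be obtained by gluing independent Boltzmann decorations to the $km+1$ fronts of $\sK_m$, which we call its \emph{core}. Write $S_m$ for the size of $\sH_m$. Set
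\begin{equation}\label{eq:q}
q_m=\frac{D(\rho)\,(km+1)^{m-2}}{k!\,m!\,(ek)^m}\sim q\,m^{-5/2},\qquad q=\frac{(k\rho)^{-1/k}}{k!\,k^2\sqrt{2\pi}}.
\end{equation}
The asymptotics follow from Stirling's formula and $D(\rho)e^{1/k}=(k\rho)^{-1/k}$.

\begin{lemma}\label{le:core}
For each unlabelled, unrooted $k$-tree $G$ with $n$ hedra,
\[
w(G)\rho^n=\sum_{m\ge0}q_m\,\PP(\sH_m\cong G).
\]
Moreover, $R_n\rho^n=\sum_{m\ge0}k!\,(km+1)\,q_m\,\PP(S_m=n)$.
\end{lemma}

\begin{proof}
Consider a rooted symmetry with $m$ fixed non-root vertices. It acts on the coding tree, so all ancestors of a fixed vertex are fixed. Hence the fixed vertices induce a rooted $k$-tree of size $m$, and the moved vertices form one decoration on each of its $km+1$ fronts. Conversely, each choice of a rooted $k$-tree and of decorations arises exactly once. By~\eqref{eq:cayley}, these symmetries have exponential generating series
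\[
\frac{(km+1)^{m-1}}{m!}\,z^mD(z)^{km+1}.
\]
Its value at $\rho$ is $k!\,(km+1)q_m$, and the Boltzmann object is $\sH_m$. This gives the second formula.

It also shows that $n!\,\rho^{-n}k!\,(km+1)q_m\,\PP(\sH_m\cong G)$ of these symmetries on $[n]$ have underlying graph $G$. Multiplying by $(n+k)!/n!$ labels the root vertices too. We then obtain each tame symmetry of $G$ on $[n+k]$ with $m+k$ fixed vertices exactly $k!\,(km+1)$ times, once for each ordered front of fixed vertices. Divide by this number and sum over $m$. The result is the number $(n+k)!\,w(G)$ of all tame symmetries of $G$.
\end{proof}

Let $M$ be independent of everything else, with $\PP(M=m)$ proportional to $q_m$. By Lemma~\ref{le:core}, \emph{we may take $\sG_n$ to be $\sH_M$ under the law $\PP_n=\PP(\,\cdot\mid S_M=n)$.}

We assign the decorations in depth-first order. \emph{Cell $0$} consists of the root front and its decoration, whose size we call $X_0$. For $i\ge1$, \emph{cell $i$} consists of $v_i$ and the non-root vertices of the decorations on the $k$ fronts of $v_i$, and has $X_i$ vertices. Each cell induces a connected subgraph. We use a single infinite sequence of decorations for all $m$, so that $S_m=X_0+\dots+X_m$. The $X_i$ have exponential tails and are independent of each other and of the cores. For $i\ge1$ they are identically distributed, with mean $\gamma$ by~\eqref{eq:gamma}. In particular, under $\PP_n$ and given $M=m$, the core is still distributed like $\sK_m$. Also, $M\le n$ under $\PP_n$.

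Put $\Delta_n=k+\max_{0\le i\le n}X_i$, and let $\cE_n$ be the event that $|S_i-\gamma i|\le n^{2/3}$ for all $0\le i\le n$.

\begin{lemma}\label{le:renew}
We have
\[
w_n\sim q\gamma^{3/2}n^{-5/2}\rho^{-n}\qquad\text{and}\qquad R_n\sim k!\,k\,n\,w_n/\gamma.
\]
Moreover, $\PP_n(\cE_n)\to1$, and $\PP_n(\Delta_n\ge x)\le Cn^{7/2}e^{-cx}$ for all $n\ge1$ and $x\ge0$.
\end{lemma}

\begin{proof}
Chernoff's bound gives $\PP(\cE_n^c)\le Cn\exp(-cn^{1/3})$. Since $X_1\ge1$ and $\PP(X_1=1)>0$, the events $\{S_m=n\}$ for $m \ge 0$ are disjoint, and the renewal theorem~\cite[Ch.~XIII]{Fe} gives $\sum_m\PP(S_m=n)\to1/\gamma$. The terms with $|n-\gamma m|>n^{2/3}$ contribute at most $\PP(\cE_n^c)$ to this sum. So for any sequence $a_m\sim am^{-p}$ with $a,p>0$,
\[
\sum_ma_m\,\PP(S_m=n)\sim\frac a\gamma\Bigl(\frac n\gamma\Bigr)^{-p}.
\]
Together with Lemma~\ref{le:core} and~\eqref{eq:q}, this yields both asymptotic formulas. It also yields $\PP(S_M=n)\ge cn^{-5/2}$, so $\PP_n\le Cn^{5/2}\,\PP$. The remaining claims follow from this and from $\PP(\Delta_n\ge x)\le Cne^{-cx}$.
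\end{proof}

\section{Analysis of the weighted model}

\subsection{The global shape}

\begin{lemma}\label{le:global}
The statements of Theorems~\ref{te:A} and~\ref{te:B} are true with $\sG_n$ in place of $\sU_n$.
\end{lemma}

\begin{proof}
We work under $\PP_n$. List the $n+k$ vertices cell by cell. For $0<t\le1$, let $\phi(t)$ be the vertex in position $\lceil(n+k)t\rceil$. Let $i(t)$ be the index of its cell, with $0$ replaced by $1$. Then $\phi$ maps Lebesgue measure to the uniform measure on the vertices.

Cells $0,\dots,i$ contain $k+S_i$ vertices in total. So on $\cE_n$ we have $\gamma M=n+O(n^{2/3})$ and $\gamma\,i(t)=nt+O(n^{2/3})$, uniformly in $t$. The vertex $\phi(t)$ lies within distance $\Delta_n$ of $v_{i(t)}$, and $\Delta_n=O_p(\log n)$ by Lemma~\ref{le:renew}. The decorations do not change distances in the core. Lemma~\ref{le:lab} and the continuity of $d_\me$ therefore give
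\[
\bigl(c_kn^{-1/2}d_{\sG_n}(\phi(s),\phi(t))\bigr)_{0<s,t\le1}\convdis d_\me,\qquad c_k=\kappa\sqrt\gamma/2.
\]
By Skorokhod's representation theorem we may assume that this holds almost surely. Pairing $\phi(t)$ with the image of $t$ in $\CRT$ defines a correspondence whose distortion tends to zero. A uniform $t$ defines a coupling of the two measures that is carried by this correspondence. For a correspondence carrying such a coupling, the Gromov--Hausdorff--Prokhorov distance is at most half the distortion~\cite[Prop.~6]{Mi}. This proves the scaling limit.

For the tail bound, note that every vertex lies within distance $\hgt(\sT_M)+\Delta_n$ of $o_1$. Since $M\le n$, Lemmas~\ref{le:lab} and~\ref{le:renew} give
\[
\PP(\diam(\sG_n)\ge x)\le Ce^{-cx^2/n}+Cn^{7/2}e^{-cx}.
\]
The claim is trivial for $x<\sqrt n$, and also for $x>n$ because the diameter is at most $n$. For $\sqrt n\le x\le n$ we have $n^{7/2}e^{-cx}\le x^7e^{-cx}\le Ce^{-cx^2/(2n)}$.
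\end{proof}

\subsection{The local shape}

A \emph{pointed branch} is a symmetry of a branch with a marked non-root vertex. Its \emph{depth} is the number of fixed vertices on the path in the coding tree from the mark to the top vertex, both ends included. Let $P_h(z)$ be the exponential generating series of pointed branches of depth $h\ge1$.

At depth $1$, the mark is the top vertex or lies in one of the $k$ decorations in the formula $B=zD^ke^{kB}$. A pointed branch of depth $h+1$ arises uniquely by gluing one of depth $h$ to one of the $k$ fronts of the top vertex of a branch symmetry. Thus
\[
P_1=z\,(zD^k)'\,e^{kB},\qquad P_{h+1}=kB\,P_h.
\]
By Lemma~\ref{le:crit} and~\eqref{eq:gamma}, we have $P_h(\rho)=\gamma/k$ for all $h$.

The corresponding Boltzmann objects $\sP_h$ can therefore be nested. We obtain $\sP_{h+1}$ by gluing $\sP_h$ to a uniformly chosen front of the top vertex of an independent Boltzmann branch symmetry. Define $\hat\sU=\bigcup_h\sP_h$, and let $\hat x$ be the common mark.

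Let $L_h$ be the distance from $\hat x$ to the root front of $\sP_h$. The path from $\hat x$ to the top vertex ends with $h-1$ independent uniform letters. By Lemma~\ref{le:dist}(a) and~\eqref{eq:coupon}, almost surely $\liminf_hL_h/h\ge1/\kappa$. For $r\le L_h$, the $r$-neighbourhood of $\hat x$ does not depend on what is glued to the root front of $\sP_h$. In particular, $\hat\sU$ is locally finite.

\begin{lemma}\label{le:local}
The statement of Theorem~\ref{te:C} is true with $\sG_n$ in place of $\sU_n$.
\end{lemma}

\begin{proof}
Choose integers $h=h_n\to\infty$ and $s=s_n<n/2$ with $r_n=o(h)$, $h^2=o(s)$ and $s=o(n)$. Then $L_h\ge r_n$ with high probability. The size of $\sP_h$ is that of $\sP_1$ plus $h-1$ independent copies of a variable $Y$ with
\[
\PP(Y=j)=kB_j\rho^j\le kR_j\rho^j=O(j^{-3/2}),
\]
by Lemma~\ref{le:renew}. So $\EE[\min(Y,s)]=O(\sqrt s)$. By Markov's inequality, the sum of the copies exceeds $s/2$ with probability $O(h/\sqrt s)$. Hence $\sP_h$ has size at most $s$ with high probability.

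Let $(G,\sigma)$ be a uniform tame symmetry on $[n+k]$, and let $x$ be a uniform vertex. A \emph{cut} is a pointwise fixed front $f\not\ni x$ such that the branch at $f$ containing $x$ is invariant under $\sigma$, has size at most $s$, and has depth $h$ when marked at $x$.

There is at most one cut. Indeed, the branches of two cuts contain at most $2s<n$ hedra in total, so we may root $G$ at a front of a hedron that belongs to neither. Each of the two branches then consists of the descendants of the $h$-th fixed vertex on the path from $x$ towards the root. So they coincide.

If a cut exists, order it uniformly at random. Let $P$ be an isomorphism class of pointed branches of depth $h$ and size $j\le s$. It has $j!\,\rho^{-j}(\gamma/k)\,\PP(\sP_h=P)$ members on $[j]$. Deleting the branch at the cut leaves an arbitrary rooted symmetry of size $n-j$. So the number of triples $(G,\sigma,x)$ with an ordered cut whose branch lies in $P$ is
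\[
(n+k)!\;R_{n-j}\;\rho^{-j}\,\frac\gamma k\,\PP(\sP_h=P).
\]
There are $(n+k)!\,(n+k)w_n$ triples in total, and $k!$ orders of a cut. Thus the probability that a cut exists and yields $P$ equals
\[
\frac{\gamma\,R_{n-j}\,\rho^{-j}}{k!\,k\,(n+k)\,w_n}\;\PP(\sP_h=P)=(1+o(1))\,\PP(\sP_h=P),
\]
uniformly in $P$, by Lemma~\ref{le:renew}. The probabilities $\PP(\sP_h=P)$ of these classes sum to $1-o(1)$. Hence there is a coupling under which, with high probability, the cut exists and its branch equals $\sP_h$. If in addition $L_h\ge r_n$, then $U_{r_n}(G,x)=U_{r_n}(\hat\sU,\hat x)$.
\end{proof}

\section{Removing the weights}\label{sec:remove}

\subsection{Automorphisms that are not tame}

The automorphisms of a $k$-tree $G$ permute the at most $k+1$ vertices of its centre. Those that fix the centre pointwise are tame, and they form a subgroup of index at most $(k+1)!$. Hence $1/(k+1)!\le w(G)\le1$. For every unlabelled $k$-tree $G$ with $n$ hedra, this gives
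\begin{equation}\label{eq:compare}
w_n\le u_n\le(k+1)!\,w_n\qquad\text{and}\qquad\PP(\sU_n=G)\le(k+1)!\,\PP(\sG_n=G).
\end{equation}

\begin{lemma}\label{le:tame}
With high probability, every automorphism of $\sU_n$ is tame.
\end{lemma}

\begin{proof}
Put $\ell=\lceil n^{1/3}\rceil$. By Lemma~\ref{le:global}, $\sG_n$ has diameter at least $2\ell+2$ with high probability. By~\eqref{eq:compare}, so does $\sU_n$. It remains to count the $k$-trees $G$ with $n$ hedra that have such a diameter and an automorphism $\sigma$ that is not tame.

The automorphism $\sigma$ moves some vertex $x$ of the centre $Q$. Choose a vertex $y$ with $d_G(x,y)\ge\ell+1$. Root $I(G)$ at $Q$, and follow the path from $Q$ to a node containing $y$. This last node does not contain $x$. The first node on the path that does not contain $x$ is a front $f$, and its parent is the hedron $f\cup\{x\}$. If $\sigma(f)=f$, then $\sigma$ would also preserve this parent and hence fix $x$. So $f$ and $\sigma(f)$ are distinct nodes of the same height, and their sets of descendants in $I(G)$ are disjoint.

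All vertices of $f$ are adjacent to $x$, so $d_G(y,f)\ge\ell$. Hence the component $X$ of $G-f$ containing $y$ has at least $\ell$ vertices. The nodes that meet $X$ descend from $f$, and those that meet $\sigma(X)$ descend from $\sigma(f)$. Thus $\sigma(X)$ is disjoint from $X\cup f$. It follows that $G'=G-\sigma(X)$ is a $k$-tree with at most $n-\ell$ hedra, and that $G$ arises from $G'$ by gluing a copy of one of its branches to one of its fronts.

For a given $G'$ there are at most $(k+1)n$ branches to copy and at most $k!\,(kn+1)$ ways to glue the copy. By~\eqref{eq:compare} and Lemma~\ref{le:renew}, we have $u_j\le C\rho^{-j}$ and $u_n\ge cn^{-5/2}\rho^{-n}$. So the proportion of such $G$ is at most
\[
\frac{Cn^2}{u_n}\sum_{j\le n-\ell}u_j\le Cn^{9/2}\rho^{\ell}\to0.\qedhere
\]
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

If $w(G)=1$, then $\PP(\sG_n=G)=1/w_n\ge1/u_n=\PP(\sU_n=G)$. Lemma~\ref{le:tame} therefore gives
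\[
\dTV(\sU_n,\sG_n)\le\PP(w(\sU_n)<1)\to0.
\]
Theorems~\ref{te:A} and~\ref{te:C} now follow from Lemmas~\ref{le:global} and~\ref{le:local}. Theorem~\ref{te:B} follows from Lemma~\ref{le:global} and~\eqref{eq:compare}.

Finally, $w_n/u_n=\EE[w(\sU_n)]\to1$. So Lemma~\ref{le:renew} also yields the enumeration theorem of Drmota and Jin~\cite{DJ}, in the form
\[
u_n\sim\frac{(k\rho)^{-1/k}\,\gamma^{3/2}}{k!\,k^2\sqrt{2\pi}}\;n^{-5/2}\rho^{-n}.
\]
(The corresponding display in the preprint~\cite{JS} has the exponent $-k$ in place of $-1/k$.)

\end{document}
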